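\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{introdec}{Theorem \ref{decomposition}}
\newtheorem*{introand}{Theorems \ref{welded} and \ref{classical}}
\theoremstyle{definition}
\newtheorem{rmq}[theo]{Remark}

\title{The Andreadakis equality for braids and welded braids\\
up to homotopy, by deleting strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pure braids and pure welded braids up to link-homotopy act on the reduced free
group. Darn\'e proved that, for both groups, the resulting Andreadakis
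filtration (the filtration by Milnor invariants) is the lower central series.
We give a short proof, by showing that the $k$-th term of either filtration
consists of the braids whose sub-braids on at most $k$ strands are trivial. We
also obtain his semi-direct product decomposition of the welded group by a
direct computation. No Lie ring has to be determined, and no commutator normal
form for braids is used.
\end{abstract}

\section*{Introduction}

Link-homotopy, which lets each component of a link pass through itself, was
introduced by Milnor \cite{Milnor}, together with its algebraic counterpart,
the \emph{reduced free group} $RF_n$. The group $hP_n$ of pure braids up to
homotopy was given a presentation by Goldsmith \cite{Goldsmith}, and Habegger
and Lin \cite{HL} showed that it acts faithfully on $RF_n$. Pure welded braids
up to homotopy form a larger group. By \cite{ABMW}, it is the group
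$hP\Sigma_n$ of all automorphisms of $RF_n$ sending each generator to a
conjugate of itself, and we take this as its definition.

Each of these groups carries two natural filtrations. One is its lower central
series. The other is the Andreadakis filtration, which records the action on
the nilpotent quotients of $RF_n$, or equivalently the vanishing of Milnor
invariants. The first is always contained in the second, and the
\emph{Andreadakis problem} asks whether they agree. Darn\'e \cite{Darne} proved
that they do. Our purpose is to give a simpler proof of his theorem.

\subsection*{Main results}

For a braid $g$ and a set $S$ of strands, write $g_S$ for the braid obtained by
deleting the strands outside $S$.

\begin{introand}
Let $G$ be $hP\Sigma_n$ or $hP_n$. For all $k \geq 1$,
\[\Gamma_k G \ =\ G \cap \mathcal A_k(RF_n)
\ =\ \{\, g \in G \mid g_S = 1 \text{ whenever } |S| \leq k \,\}.\]
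\end{introand}

The first equality is Darn\'e's theorem. It says that Milnor invariants of
degree at most $d$ classify the elements of $G$ modulo $\Gamma_{d+1}G$
(Theorem~\ref{Milnor_inv}). Bringing in the third term is what makes it easy.
The second term lies in the third because $RF_k$ is nilpotent of class at most
$k$. The third lies in the first because a non-zero Lie bracket of $d$
generators involves at most $d+1$ strands (Lemma~\ref{deletion}).

To run this argument, we need to know that $hP\Sigma_n$ is generated by braids
on two strands, and that $hP_n$ acts faithfully. Both facts are proved below.
The first comes out of a direct proof of the other central result of
\cite{Darne}, in which $N_i$ denotes the normal closure of the generator $x_i$
in $RF_n$.

\begin{introdec}
For $n \geq 2$,
\[hP\Sigma_n \cong \Big[\Big(\prod_{i<n} N_n/(N_n \cap N_i)\Big)
\rtimes RF_{n-1}\Big] \rtimes hP\Sigma_{n-1}.\]
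Here $RF_{n-1}$ acts diagonally, and the outer product is almost direct.
\end{introdec}

The proof in \cite{Darne} first determines the Lie ring of $RF_n$ with Lyndon
words, then its derivations, then the image of the Johnson morphism. This
provides generators of $hP\Sigma_n$, from which the decomposition is derived
using the McCool relations. The Lie ring of $hP\Sigma_n$ is then computed and
shown to embed into the derivations, and $hP_n$ is treated by a separate
argument. None of these computations is needed here, and one lemma serves for
both groups. We do not revisit the descriptions of Lie rings, or the
presentations, that are also given in \cite{Darne}.

A second known route goes through normal forms. Darn\'e points out that the
welded case can be deduced from the classification of Meilhan and Yasuhara
\cite[Th.~9.4]{MY}, which rests on their arrow calculus. For classical braids,
normal forms built from commutators appear in \cite[Lem.~2.1]{MS} and
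\cite{Graff}. On that route one constructs model braids in every degree and
computes their invariants. Our argument requires no such models.

Several ideas are borrowed. Sorting commutators by the strands they involve,
and isolating a minimal set of strands by deletion, is Stanford's method for
describing Brunnian and decomposable braids \cite{Stanford}; see also
\cite{Johnson, LVW}, and the FI$\sharp$-modules of \cite{CEF}.
Lemma~\ref{deletion} is a graded form of that method, combined with a count of
strands. Deletion maps were used for the Andreadakis problem in \cite{DES}, to
propagate a counter-example for welded braids up to isotopy. The lemmas of
\S\ref{sec_RF} and Proposition~\ref{faithful} go back to \cite{Milnor, HL}, and
the subgroups used to prove Theorem~\ref{decomposition} are those of
\cite{Darne}. Our contribution is the reduction of the Andreadakis equality to
the count of strands, together with a proof of the decomposition that needs no
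prior knowledge of generators or relations.

\section{Reminders: central series and Lie rings}\label{sec_reminders}

We write $x^y = y^{-1}xy$, $[x,y] = xyx^{-1}y^{-1}$ and $[n] = \{1,\dots,n\}$.
The lower central series of a group $G$ is given by $\Gamma_1G = G$ and
$\Gamma_{d+1}G = [G,\Gamma_dG]$. Commutators make the direct sum of the abelian
groups $\Lie_d(G) = \Gamma_dG/\Gamma_{d+1}G$ into a Lie ring, functorially in
$G$. If $X$ generates $G$, then $\Lie_d(G)$ is spanned by the brackets
$[\bar g_1,[\bar g_2,[\dots,\bar g_d]\dots]]$ of classes of elements of $X$
\cite{Lazard}.

For a group $H$, let $\mathcal A_k(H)$ be the group of automorphisms of $H$
inducing the identity of $H/\Gamma_{k+1}H$. Such automorphisms act trivially on
every $\Gamma_jH/\Gamma_{j+k}H$, and
$[\mathcal A_k(H),\mathcal A_l(H)] \subseteq \mathcal A_{k+l}(H)$
\cite{Andreadakis}. So every subgroup $G$ of $\mathcal A_1(H)$ satisfies
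\begin{equation}\label{easy}
\Gamma_kG \subseteq G \cap \mathcal A_k(H).
\end{equation}
The \emph{Andreadakis equality} for $G$ is the statement that \eqref{easy} is
an equality for all $k$.

Finally, a semi-direct product $K \rtimes Q$ is \emph{almost direct} if $Q$
acts trivially on the abelianization of $K$, that is, if
$[Q,K] \subseteq [K,K]$.

\section{The reduced free group}\label{sec_RF}

The group $RF_n$ has generators $x_1,\dots,x_n$, and relations saying that the
normal closure $N_i$ of each $x_i$ is abelian. In particular:
\begin{equation}\label{reduced}
x_i^w \text{ depends only on the class of } w \text{ modulo } N_i.
\end{equation}
Any assignment sending each $x_i$ into $N_i$ respects the relations, so it
defines an endomorphism. For $S \subseteq [n]$, killing the $x_i$ with
$i \notin S$ thus gives a retraction $\pi_S$ of $RF_n$ onto the reduced free
group $RF_S$ on the remaining generators.

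\begin{lem}[{\cite[Lem.~1.3]{HL}}]\label{nilpotent}
We have $\Gamma_{n+1}RF_n = 1$.
\end{lem}

\begin{proof}
The group $RF_0$ is trivial, and $RF_n/N_i \cong RF_{n-1}$. By induction,
$\Gamma_nRF_n$ lies in every $N_i$. It therefore commutes with every $x_i$.
\end{proof}

Let $A$ be the quotient of $\Z\langle y_1,\dots,y_n\rangle$ by the monomials
containing a repeated letter. The monomials $y_J = y_{j_1}\cdots y_{j_d}$, for
$J$ a possibly empty sequence of distinct indices, form a basis of $A$. The
two-sided ideal $(y_i)$ has square zero, so $1+(y_i)$ is an abelian normal
subgroup of $A^\times$. Hence $x_i \mapsto 1+y_i$ defines a morphism
$\mu : RF_n \to A^\times$, the \emph{reduced Magnus expansion}.

\begin{lem}[{\cite[\S4]{Milnor}, \cite[Lem.~1.10]{HL}}]\label{Magnus}
The morphism $\mu$ is injective, and the centralizer of $x_i$ in $RF_n$ is
$N_i$.
\end{lem}

\begin{proof}
Setting $y_n = 0$ and using induction on $n$, we get $\ker\mu \subseteq N_n$.
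Write the abelian group $N_n$ additively, and consider its endomorphisms
$Y_j = [x_j,-]$ for $j<n$. The image of $Y_j$ lies in $N_n \cap N_j$, which is
stable under every $Y_l$ and is killed by $Y_j$. So a product of these
operators with a repeated index is zero, and conjugation by $x_j^{\pm1}$ is
$1 \pm Y_j$. Hence $N_n$ is spanned by the elements
$e_J = Y_{j_1}\cdots Y_{j_d}(x_n)$, for $J$ a sequence of distinct indices
less than $n$.

The map $m = \mu - 1 : N_n \to (y_n)$ is additive because $(y_n)^2 = 0$, and
\[m(Y_ju) = (1+y_j)\,m(u)\,(1-y_j) - m(u) = y_j\,m(u) - m(u)\,y_j.\]
Thus $m(e_J)$ is $y_Jy_n$ plus a combination of monomials not ending in $y_n$.
The $m(e_J)$ are therefore linearly independent, and $\mu$ is injective.

For the second claim, we may take $i = n$. As $RF_n = N_n \cdot RF_{n-1}$, it
suffices to show that an element $v \in RF_{n-1}$ commuting with $x_n$ is
trivial. We have $\mu(v)y_n = y_n\mu(v)$, and $y_n$ does not occur in $\mu(v)$.
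Comparing the monomials that end in $y_n$ gives $\mu(v) = 1$, so $v = 1$.
\end{proof}

\section{The Andreadakis problem}

Every $\varphi \in hP\Sigma_n$ preserves each $N_i$, so it induces an
automorphism $\varphi_S$ of $RF_S$, with $\varphi_S\pi_S = \pi_S\varphi$. This
lies in the group $hP\Sigma_S$ of basis-conjugating automorphisms of $RF_S$.
We view $hP\Sigma_S$ inside $hP\Sigma_n$ by letting it fix the other
generators, so that $\varphi \mapsto \varphi_S$ is a retraction.

For $w \in RF_n$, let $t_i(w)$ be the endomorphism sending $x_i$ to $x_i^w$ and
fixing the other generators. It is the identity modulo $N_i$, so
\eqref{reduced} gives
\[t_i(v)t_i(w)(x_i) = x_i^{v \cdot t_i(v)(w)} = x_i^{vw}.\]
Hence each $t_i(w)$ is invertible, and $t_i : RF_n \to hP\Sigma_n$ is a
morphism. We put $\chi_{ij} = t_i(x_j)$ for $i \neq j$.

\subsection{A semi-direct product decomposition}

\begin{theo}\label{decomposition}
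For $n \geq 2$,
\[hP\Sigma_n \cong \Big[\Big(\prod_{i<n} N_n/(N_n \cap N_i)\Big)
\rtimes RF_{n-1}\Big] \rtimes hP\Sigma_{n-1}.\]
Here $w \in RF_{n-1}$ acts diagonally, through $t_n(w)$ on each factor, and the
outer product is almost direct.
\end{theo}

The $i$-th factor is the normal closure of $x_n$ in $RF_n/N_i$, which is
written $\mathcal N(x_n)/x_i$ in \cite{Darne}.

\begin{proof}
\textbf{Step 1: two splittings.}
Deleting the last strand gives
$hP\Sigma_n = \mathcal K \rtimes hP\Sigma_{n-1}$, where $\mathcal K$ consists
of the elements that are the identity modulo $N_n$. For
$\varphi \in \mathcal K$, by \eqref{reduced} and Lemma~\ref{Magnus}, there is a
unique $q(\varphi) \in RF_{n-1}$ with $\varphi(x_n) = x_n^{q(\varphi)}$. By
\eqref{reduced} again,
\begin{equation}\label{on_N}
\varphi(x_n^v) = x_n^{q(\varphi)\varphi(v)} = x_n^{q(\varphi)v}
\qquad \text{for all } v \in RF_n.
\end{equation}
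Taking $v = q(\psi)$ shows that $q : \mathcal K \to RF_{n-1}$ is a morphism.
It is split by $t_n$, so $\mathcal K = \mathcal K' \rtimes RF_{n-1}$ with
$\mathcal K' = \ker q$. Formula \eqref{on_N} also shows that
\emph{$\mathcal K'$ fixes $N_n$ pointwise}.

\textbf{Step 2: the group $\mathcal K'$.}
For a family $u = (u_i)_{i<n}$ of elements of $N_n$, put
$c(u) = t_1(u_1)\cdots t_{n-1}(u_{n-1})$. All the factors lie in
$\mathcal K'$, so they fix $N_n$ pointwise. It follows that
\[c(u)(x_i) = x_i^{u_i} \quad\text{and}\quad c(u)c(v)(x_i) = x_i^{u_iv_i}
\qquad (i<n).\]
Thus $c : \prod_{i<n} N_n \to \mathcal K'$ is a morphism. By
Lemma~\ref{Magnus}, its kernel is $\prod_{i<n}(N_n \cap N_i)$.

To see that $c$ is onto, let $\varphi \in \mathcal K'$ and write
$\varphi(x_i) = x_i^{w_i}$ for $i<n$. Applying $\pi = \pi_{[n-1]}$ gives
$x_i = x_i^{\pi(w_i)}$. So $\varphi = c(u)$, where
$u_i = \pi(w_i)^{-1}w_i \in N_n$.

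Finally, let $\tau = t_n(w)$. The element $\tau c(u)\tau^{-1}$ of
$\mathcal K'$ sends $x_i$ to $x_i^{\tau(u_i)}$ for $i<n$. This is the diagonal
action of the statement.

\textbf{Step 3: the outer product is almost direct.}
By Step 2, $\mathcal K'$ is generated by the elements
$t_i(x_n^w) = t_n(w)\chi_{in}t_n(w)^{-1}$, for $i<n$ and $w \in RF_{n-1}$.
Hence $\mathcal K$ is generated by the $\chi_{in}$ and the $\chi_{ni}$.

For $\varphi \in hP\Sigma_n$ with $\varphi(x_i) = x_i^w$, and $j \neq i$, let
$\ell_{ij}(\varphi)$ be the exponent sum of $x_j$ in $w$. It is well defined by
Lemma~\ref{Magnus}. It is additive in $\varphi$, because elements of
$hP\Sigma_n$ preserve exponent sums. It takes the value $1$ on $\chi_{ij}$ and
$0$ on the other $\chi_{rs}$. Now write $g \in [hP\Sigma_{n-1},\mathcal K]$ as
a word in the generators of $\mathcal K$. All the $\ell_{ij}$ vanish on $g$, so
each generator has exponent sum zero in this word, and
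$g \in [\mathcal K,\mathcal K]$.
\end{proof}

Since $hP\Sigma_1$ is trivial, the generators found in Step 3 give, by
induction:

\begin{cor}\label{generators}
The $\chi_{ij}$ generate $hP\Sigma_n$.
\end{cor}

\subsection{The Andreadakis equality}

The next lemma is the heart of the proof, for classical and welded braids
alike.

\begin{lem}\label{deletion}
Let $G$ be a group with a family of generators, each labelled by a two-element
subset of $[n]$. Assume that:
\begin{enumerate}
\item[(a)] for each $S \subseteq [n]$, there is an endomorphism $g \mapsto g_S$
of $G$ that fixes the generators whose label is contained in $S$ and kills the
others;
\item[(b)] generators with disjoint labels commute modulo $\Gamma_3G$.
\end{enumerate}
Let $k \geq 1$. If $g_S = 1$ whenever $|S| \leq k$, then $g \in \Gamma_kG$.
\end{lem}

\begin{proof}
Call \emph{support} of a bracket of generators in $\Lie(G)$ the union of the
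labels of its entries. If the label of a generator $h$ is disjoint from the
support of a bracket $b$, then $[\bar h,b] = 0$, by (b) and the Jacobi
identity. By induction on $d$, a non-zero bracket
$[\bar g_1,[\bar g_2,[\dots,\bar g_d]\dots]]$ therefore has a support of size
at most $d+1$.

Suppose that $g \in \Gamma_dG$ with $1 \leq d < k$. Since $d+1 \leq k$, its
class in $\Lie_d(G)$ can be written
\[\bar g = \sum_{|T| \leq k} b_T,\]
where $b_T$ is a linear combination of brackets with support exactly $T$. By
(a), the endomorphism attached to $S$ fixes $b_T$ if $T \subseteq S$, and kills
it otherwise. If some $b_S$ were non-zero, we could choose such an $S$ minimal
for inclusion, and get $b_S = \overline{g_S} = 0$, which is absurd. So
$\bar g = 0$, that is, $g \in \Gamma_{d+1}G$. Starting from $d = 1$, we reach
$g \in \Gamma_kG$.
\end{proof}

\begin{theo}\label{welded}
For $\varphi \in hP\Sigma_n$ and $k \geq 1$, the following are equivalent:
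\begin{enumerate}
\item[(i)] $\varphi \in \Gamma_k(hP\Sigma_n)$;
\item[(ii)] $\varphi \in \mathcal A_k(RF_n)$;
\item[(iii)] $\varphi_S = 1$ whenever $|S| \leq k$.
\end{enumerate}
\end{theo}

\begin{proof}
Inclusion \eqref{easy} says that (i) implies (ii). If (ii) holds, then
$\varphi_S$ is the identity modulo $\Gamma_{k+1}RF_S$, and this subgroup is
trivial for $|S| \leq k$ by Lemma~\ref{nilpotent}. This gives (iii).

Finally, label the generator $\chi_{ij}$ of Corollary~\ref{generators} by
$\{i,j\}$. From the definitions, $(\chi_{ij})_S$ is $\chi_{ij}$ if
$\{i,j\} \subseteq S$ and is trivial otherwise, and generators with disjoint
labels commute. So (iii) implies (i), by Lemma~\ref{deletion}.
\end{proof}

\begin{rmq}
The same proof gives the Andreadakis equality for every subgroup of
$hP\Sigma_n$ generated by some of the $\chi_{ij}$. For welded braids up to
isotopy, Lemma~\ref{deletion} still applies, but Lemma~\ref{nilpotent} has no
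analogue, and the equality is indeed false for $n \geq 3$ \cite{DES}.
\end{rmq}

\subsection{Braids up to homotopy}

We first recall the classical description of $hP_n$ and of its action. For
$r<s$, define words
\[W_{rs,i} = u\,x_i\,u^{-1}, \qquad\text{where}\quad
u = \begin{cases}
x_rx_s & \text{if } i \in \{r,s\},\\
[x_r,x_s] & \text{if } r<i<s,\\
1 & \text{otherwise.}
\end{cases}\]
Artin's presentation of the pure braid group $P_n$ \cite[Lem.~1.8.2]{Birman}
has generators $A_{ij}$, for $1 \leq i<j \leq n$, and relations
\begin{equation}\label{Artin}
A_{rs}^{-1}A_{ij}A_{rs} = W_{rs,i}(A_{1j},\dots,A_{j-1,j})
\qquad (r<s<j,\ i<j),
\end{equation}
where $A_{lj}$ is substituted for $x_l$. The subgroup generated by
$A_{1n},\dots,A_{n-1,n}$ is normal. By \cite{Goldsmith}, $hP_n$ is obtained by
adding the relations
\begin{equation}\label{Goldsmith}
[A_{ij},A_{ij}^w] = 1
\qquad \text{for } w \in U_j = \langle A_{1j},\dots,A_{j-1,j}\rangle.
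\end{equation}
The Artin action of $P_n$ on the free group induces a morphism
$\rho : hP_n \to hP\Sigma_n$ \cite{Goldsmith, HL}, given by
$\rho(A_{rs}^{-1})(x_i) = W_{rs,i}$. We write $hP_S$ and $\rho_S$ for the same
objects built on an index set $S \subseteq [n]$.

Killing the $x_l$ with $l \notin S$ turns $W_{rs,i}$ into $1$ if $i \notin S$,
into $x_i$ if $i \in S$ and $\{r,s\} \not\subseteq S$, and leaves it unchanged
otherwise. This has two consequences. First, killing the $A_{ij}$ with
$\{i,j\} \not\subseteq S$ turns each relation \eqref{Artin} into a relation of
$hP_S$ or a trivial one. The same is plainly true of \eqref{Goldsmith}, so we
get a retraction $\beta \mapsto \beta_S$ of $hP_n$ onto $hP_S$. Second, as one
sees on the generators $A_{rs}^{-1}$,
\begin{equation}\label{compatible}
\rho(\beta)_S = \rho_S(\beta_S) \quad\text{in } \Aut(RF_S).
\end{equation}

\begin{prop}[{\cite[Th.~1.7]{HL}}]\label{faithful}
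The morphism $\rho$ is injective.
\end{prop}

\begin{proof}
We use induction on $n$, the group $hP_1$ being trivial. If $\rho(\beta) = 1$,
then $\beta_{[n-1]} = 1$ by \eqref{compatible} and the induction hypothesis.
So $\beta$ lies in the normal closure of the $A_{in}$, which is $U_n$.

It remains to see that $\rho$ is injective on $U_n$. Take $\mathcal K$ and $q$
from the proof of Theorem~\ref{decomposition}. By \eqref{compatible},
$\rho(U_n) \subseteq \mathcal K$. By \eqref{Goldsmith}, $x_i \mapsto A_{in}$
defines a surjection $\theta : RF_{n-1} \to U_n$. Since
$\rho(A_{in}^{-1})(x_n) = x_ix_nx_i^{-1}$, we have $q\rho(A_{in}) = x_i$. Thus
$q\rho\theta$ is the identity, and the claim follows.
\end{proof}

\begin{theo}\label{classical}
For $\beta \in hP_n$ and $k \geq 1$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\beta \in \Gamma_k(hP_n)$;
\item[(ii)] $\rho(\beta) \in \mathcal A_k(RF_n)$;
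\item[(iii)] $\beta_S = 1$ whenever $|S| \leq k$.
\end{enumerate}
\end{theo}

\begin{proof}
Again (i) implies (ii) by \eqref{easy}. If (ii) holds and $|S| \leq k$, then
$\rho(\beta)_S = 1$ by Lemma~\ref{nilpotent}, so $\beta_S = 1$ by
\eqref{compatible} and Proposition~\ref{faithful}.

To deduce (i) from (iii), label $A_{ij}$ by $\{i,j\}$ and apply
Lemma~\ref{deletion}. Condition (a) was checked above. For (b), let $\{r,s\}$
and $\{i,j\}$ be disjoint, with $j$ the largest of the four indices. By
\eqref{Artin}, $A_{rs}^{-1}A_{ij}A_{rs}$ is a conjugate of $A_{ij}$ by an
element of $\Gamma_2(hP_n)$, so it equals $A_{ij}$ modulo $\Gamma_3(hP_n)$.
\end{proof}

\section{Topological interpretation: Milnor invariants}

Let $\varphi \in hP\Sigma_n$. By \eqref{reduced} and Lemma~\ref{Magnus}, there
is a unique $w_i \in RF_{[n]\setminus\{i\}}$ such that
$\varphi(x_i) = x_i^{w_i}$. For a non-empty sequence $J$ of distinct indices
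other than $i$, the \emph{homotopy Milnor invariant} $\mu_{J,i}(\varphi)$ is
the coefficient of $y_J$ in $\mu(w_i)$. Its \emph{degree} is the length of $J$,
so an invariant of degree $d$ involves $d+1$ indices. The invariants of
$\beta \in hP_n$ are those of $\rho(\beta)$.

\begin{theo}\label{Milnor_inv}
Let $G$ be $hP\Sigma_n$ or $hP_n$. Two elements of $G$ have the same homotopy
Milnor invariants of degree at most $d$ if and only if they are congruent
modulo $\Gamma_{d+1}G$.
\end{theo}

\begin{proof}
For $i \in S$, we have $\varphi_S(x_i) = x_i^{\pi_S(w_i)}$, and
$\mu(\pi_S(w_i))$ is obtained from $\mu(w_i)$ by setting $y_l = 0$ for
$l \notin S$. So the invariants of $\varphi_S$ are those invariants of
$\varphi$ whose indices all lie in $S$. They determine $\varphi_S$, because
$\mu$ is injective. The same holds in $hP_n$, by \eqref{compatible} and
Proposition~\ref{faithful}.

Hence $g,h \in G$ have the same invariants of degree at most $d$ exactly when
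$g_S = h_S$ for all $S$ with $|S| \leq d+1$. By Theorems~\ref{welded}
and~\ref{classical}, this means that $g^{-1}h \in \Gamma_{d+1}G$.
\end{proof}

\end{document}
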